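\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LR}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

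\begin{document}

\title[Scattering for the mass-critical quadratic NLS system]{A short proof of scattering below the ground state for the mass-critical quadratic NLS system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger system
\[
i\p_tu+\Delta u=\bar uv,\qquad i\p_tv+\kappa\Delta v=u^2,\qquad (t,x)\in\R\times\R^4 .
\]
Inui, Kishimoto and Nishimura proved that $L^2$ solutions with mass below that of the ground state are global and scatter, provided that $\kappa=1/2$ or the data are radial. We give one short proof of both statements. It uses no profile decomposition, no bilinear Strichartz estimate and no additional regularity, and it does not distinguish between rapid frequency cascades and quasi-solitons. A one-line formula replaces Dodson's smoothing algorithm for the frequency scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

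\subsection{The system}
This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\p_tu+\Delta u=\bar uv,\\
i\p_tv+\kappa\Delta v=u^2,
\end{cases}
\quad (t,x)\in\R\times\R^4,\qquad (u,v)|_{t=0}\in L^2(\R^4)^2,
\end{equation}
with a constant $\kappa>0$. We refer to \cite{HOT} for its background. The mass and the energy of the system are
\[
M(u,v):=\|u\|_{2}^2+\|v\|_{2}^2,\qquad E(u,v):=D(u,v)+\Re\int u^2\bar v\,dx,
\]
where $D(u,v):=\|\nabla u\|_2^2+\frac\kappa2\|\nabla v\|_2^2$. The scaling $\lambda^2(u,v)(\lambda^2t,\lambda x)$ preserves both the system and the mass. Galilean boosts are symmetries exactly when $\kappa=1/2$, which is known as the mass-resonance condition.

\subsection{Known results}
For the single mass-critical NLS, Dodson \cite{D15} proved scattering in $L^2$ below the ground state. His proof starts from the minimal blow-up solution of \cite{Ker,TVZ08}, follows the scheme of Kenig and Merle \cite{KM}, and relies on the long-time Strichartz estimate introduced in \cite{D12}. The frequency scale $N(t)$ of the minimal solution is first arranged to be bounded. If $\int N^3dt<\infty$ (rapid frequency cascade), one proves additional regularity and uses the energy. If $\int N^3dt=\infty$ (quasi-soliton), one uses an interaction Morawetz estimate whose scale is produced from $N(t)$ by an iterative smoothing algorithm.

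Inui, Kishimoto and Nishimura \cite{IKN} carried out this program for \eqref{NLS}, with separate virial arguments for the radial and the mass-resonant case. We know of no other proof of their theorems. The two scenarios and the smoothing algorithm are also used in Liu's recent work \cite{Liu} on the inverse-square potential. Wang \cite{Wang} has found a direct proof, by a modified energy and the bilinear virial identity, for the defocusing cubic equation in $\R^2$ and for cubic systems with nonnegative potential. That work does not cover focusing problems such as \eqref{NLS}.

\subsection{Main results}
\begin{defn}
A \emph{solution} on an interval $I$ is a pair $(u,v)$ in $C(I;L^2)\cap L^3_{\rm loc}(I;L^3)$ that satisfies \eqref{NLS} in Duhamel's form. A global solution \emph{scatters} if $(e^{-it\Delta}u(t),e^{-it\kappa\Delta}v(t))$ converges in $L^2$ as $t\to+\infty$ and as $t\to-\infty$.
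\end{defn}

A \emph{ground state} is a minimizer of $E+M$ among the nonzero real $H^1$ solutions $(\phi,\psi)$ of
\[
-\phi+\Delta\phi=\phi\psi,\qquad -2\psi+\kappa\Delta\psi=\phi^2 .
\]
Hayashi, Ozawa and Tanaka \cite{HOT} showed that ground states exist, that they have a common mass $M_0$, and that
\begin{equation}\label{GN}
\Big|\Re\int u^2\bar v\,dx\Big|\le\Big(\frac{M(u,v)}{M_0}\Big)^{1/2}D(u,v),\qquad (u,v)\in H^1(\R^4)^2 .
\end{equation}
We prove the two main theorems of \cite{IKN}.

\begin{thm}\label{thm1}
Let $\kappa=1/2$ and $m<M_0$. Every initial datum in $L^2(\R^4)^2$ of mass at most $m$ gives a unique global solution of \eqref{NLS}, which depends continuously on the datum, scatters, and satisfies $\|(u,v)\|_{L^3(\R\times\R^4)}\le C(m)$.
\end{thm}

\begin{thm}\label{thm2}
For every $\kappa>0$, the same conclusions hold for radial data.
\end{thm}

Besides \eqref{GN} and the standard local theory, we quote only three facts about the free Schr\"odinger equation: the Strichartz, local smoothing and inverse Strichartz estimates. No result of \cite{IKN} is used.

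\subsection{Idea of proof}
If the theorems fail, there is a solution $w=(u,v)$ whose orbit is precompact modulo symmetries. We obtain it by splitting the data into just two pieces, a weak limit and the rest. Both pieces have subcritical mass, so no further decomposition is needed.

This solution lives at some frequency scale $N_k$ on consecutive intervals $J_k$ of length $N_k^{-2}$. Take a long block of these intervals. Rescale so that the sum of the $N_k$ over the block is $\Lambda^{-1}$, where $\Lambda$ is large, and boost so that the frequency center is $0$ \emph{on the interval where $N_k$ is smallest}. Let $W$ be the part of $w$ at frequencies $\lec1$, and let $Z$ be the Strichartz norm of the part at frequencies $\gec1$. As the number of intervals tends to infinity, we show that
\begin{align*}
Z&\lec\Lambda^{-2}+o(1)&&\text{(Strichartz)},\\
\sup_t\|\nabla W\|_2&\lec Z+\Lambda^{-2}+o(1)&&\text{(energy)},\\
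\Lambda^{-1}&\lec\sup_t\|\nabla W\|_2+Z^2&&\text{(virial)}.
\end{align*}
These inequalities are incompatible for large $\Lambda$. The terms $o(1)$ come from the initial values on the distinguished interval. They are small because the smallest of many positive numbers is much less than their sum. This holds however the $N_k$ behave, so we need neither an upper bound for them nor a division into scenarios.

The virial estimate is simplified in two ways. First, its scale is given by the explicit formula \eqref{scale}. Second, we use the plain weight $\LR{x}$ and apply \eqref{GN} to the moduli of the two components, the phases being handled by completing a square. This removes the convolution weights and local gauge transformations of \cite{D15,IKN}, and one computation covers both theorems.

The framework remains that of \cite{D12,D15,IKN}. In particular, the long-time Strichartz estimate, the quantity $\sum N_k$, and the frequency-localized Morawetz action with a time-dependent scale are Dodson's. Local smoothing is used for long-time estimates in \cite{Liu}. Almost conservation of a truncated energy is the principle of the $I$-method \cite{CKSTT02}; it is combined with long-time Strichartz estimates in \cite{D23} and with virial estimates in \cite{Wang}. Interaction Morawetz estimates originate in \cite{CKSTT04}, and the symmetrization we use is familiar from \cite{PV}. The splitting into two pieces is in the spirit of Bourgain's induction on energy \cite{B}, and the use of weak limits of solutions goes back to \cite{BG}.

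\medskip
{\bf Organization of this paper.}
Section 2 lists the standard tools, and Section 3 constructs the minimal solution. The three inequalities above are proved in Sections 4, 5 and 6. The theorems are deduced at the end of Section 6.

\section{Preliminaries}

We speak of the \emph{resonant case} for Theorem~\ref{thm1} and of the \emph{radial case} for Theorem~\ref{thm2}. Accordingly, $\cH$ denotes $L^2(\R^4)^2$ or its radial subspace. Put
\[
w=(u,v),\qquad \cL:=\diag(\Delta,\kappa\Delta),\qquad S(t):=e^{it\cL},\qquad F(w):=(\bar uv,u^2),
\]
so that \eqref{NLS} reads $(i\p_t+\cL)w=F(w)$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^4)$, $L^p(I)$ for $L^p(I\times\R^4)$, and $X(I):=L^\infty_tL^2_x\cap L^2_tL^4_x(I\times\R^4)$. By H\"older's inequality, $X(I)\subset L^3(I)$.

Let $\Gamma(\alpha):=\diag(e^{i\alpha},e^{2i\alpha})$, and let $\cG$ be the group of unitary maps of $\cH$ of the form
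\[
(gf)(x)=\lambda^2\,\Gamma(\alpha+x\cdot\xi)f(\lambda(x-y)),\qquad \lambda>0,\ \alpha\in\R,\ \xi,y\in\R^4,
\]
where $\xi=y=0$ in the radial case. If $w$ is the linear or nonlinear solution with datum $f$, then the one with datum $gf$ is
\begin{equation}\label{sym}
\lambda^2\,\Gamma(\alpha+x\cdot\xi-t|\xi|^2)\,w(\lambda^2t,\lambda(x-y-2t\xi)).
\end{equation}
This transformation preserves the mass and the norms of $L^3$ and $X$.

Fix a smooth radial $\theta:\R^4\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le N}$ be the Fourier multiplier with symbol $\theta(\xi/N)$, and set
\[
P_{>N}:=1-P_{\le N},\qquad P^\zeta_{>N}:=\Gamma(x\cdot\zeta)P_{>N}\Gamma(-x\cdot\zeta).
\]
These operators are uniformly bounded on $L^p$. Comparing Fourier supports, we have
\begin{gather}
P^\zeta_{>N}=P^\zeta_{>N}P^{\zeta'}_{>N'}\qquad\text{if } N'\le N/4\text{ and }|\zeta-\zeta'|\le N/4,\label{nest}\\
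P_{>N}F(w)=P_{>N}\big[F(w)-F(P_{\le N/4}w)\big].\label{supp}
\end{gather}
We often use the pointwise bound $|F(w)-F(\tilde w)|\lec(|w|+|\tilde w|)|w-\tilde w|$.

\subsection{Linear estimates}
Let $(i\p_t+\cL)z=G$ on an interval $I\ni t_0$. The Strichartz estimates \cite{KT} state that
\begin{equation}\label{Str}
\|z\|_{X(I)}\lec\|z(t_0)\|_2+\min\big\{\|G\|_{L^{3/2}(I)},\,\|G\|_{L^2_tL^{4/3}_x(I)}\big\}.
\end{equation}
The local smoothing estimate \cite{KPV} states that $\||\nabla|^{1/2}e^{it\Delta}f\|_{L^2(\R\times Q)}\lec r^{1/2}\|f\|_2$ for every ball $Q$ of radius $r$. If $z$ and $G$ have spatial Fourier support in $\{|\xi|\ge N\}$, it follows by Minkowski's inequality that
\begin{equation}\label{smooth}
\|z\|_{L^2(I\times Q)}\lec(r/N)^{1/2}\big(\|z(t_0)\|_2+\|G\|_{L^1_tL^2_x(I)}\big).
\end{equation}

\subsection{Local well-posedness and stability}
\begin{lem}\label{local}
Let $f\in\cH$. There is a unique maximal solution $w$ with $w(t_0)=f$. It takes values in $\cH$ and conserves mass. Moreover, the following hold for intervals $I\ni t_0$.
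\begin{enumerate}
\item If $w$ exists on $I$, then $\|w\|_{X(I)}\lec\|f\|_2+\|w\|_{L^3(I)}^2$. If the $L^3$ norm of $w$ on its forward (backward) lifespan is finite, then $w$ is global and scatters in that direction.
\item There is $\e_0>0$ such that if $\|S(t-t_0)f\|_{L^3(I)}\le\e_0$, then $w$ exists on $I$ and $\|w\|_{L^3(I)}\le2\|S(t-t_0)f\|_{L^3(I)}$.
\item Let $(i\p_t+\cL)\tilde w=F(\tilde w)+e$ on $I$, with $\|\tilde w\|_{L^3(I)}\le A$. If $\e:=\|f-\tilde w(t_0)\|_2+\|e\|_{L^{3/2}(I)}$ is small depending on $A$, then $w$ exists on $I$ and $\|w-\tilde w\|_{X(I)}\le C(A)\e$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual contraction argument in $L^3(I)$ based on \eqref{Str}; see \cite{CW,HOT}. For (3), cut $I$ into $O(1+A^3)$ pieces on which $\tilde w$ is small in $L^3$. On a piece adjacent to $t_0$, the $X$ norm $d$ of $w-\tilde w$ satisfies $d\le C\e+\frac12d+Cd^2$. Hence $d\lec\e$ by continuity, and we iterate.
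\end{proof}

\section{Minimal mass blow-up solution}

Let $A(m)$ be the supremum of the $L^3$ norms, over the whole lifespan, of solutions in $\cH$ with mass at most $m$. Put $M_c:=\sup\{m: A(m)<\infty\}$, which is positive by Lemma~\ref{local}~(2). By Lemma~\ref{local}, both theorems follow once we know that $M_c\ge M_0$. \emph{From now on we assume $M_c<M_0$.}

\subsection{Inverse Strichartz inequality}
We quote the following from \cite{BV} and \cite[Proposition~4.25]{KV}. If $h_n$ is bounded in $L^2(\R^4)$ and $\liminf\|e^{it\Delta}h_n\|_{L^3(\R)}>0$, then along a subsequence there are $s_n,\lambda_n,\xi_n,y_n$ and $h\ne0$ such that
\begin{equation}\label{inv}
\lambda_n^{-2}e^{-i\xi_n\cdot(y_n+x/\lambda_n)}(e^{is_n\Delta}h_n)(y_n+x/\lambda_n)\wto h\quad\text{in }L^2 .
\end{equation}

If the $h_n$ are radial, one may take $\xi_n=y_n=0$. To see this, rescale so that $\lambda_n=1$, and suppose that $|\xi_n|+|y_n|\to\infty$ along a subsequence. Rotate the test function $e^{ix\cdot\xi_n}h(x-y_n)$ by the $j$-th roots of unity acting on $\R^4=\C^2$. This gives $j$ asymptotically orthogonal functions with the same inner product against $e^{is_n\Delta}h_n$. Thus $\liminf\|h_n\|_2^2\ge j\|h\|_2^2$ for every $j$, which is absurd. So $\xi_n$ and $y_n$ converge along a subsequence and can be absorbed into $h$.

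Fix a norm $\|\cdot\|_*$ on $\cH$ that induces the weak topology on bounded sets.

\begin{lem}\label{center}
There is $c_0>0$ with the following property. If $f\in\cH$, $M(f)\le M_0$ and $\|S(t)f\|_{L^3(\R)}\ge\e_0$, then $\sup_s\|S(s)gf\|_*>c_0$ for some $g\in\cG$.
\end{lem}

\begin{proof}
Otherwise there are such $f_n$ with $\sup_{s,g}\|S(s)gf_n\|_*\to0$. Applying \eqref{inv} to one of the two components, we find $g_n\in\cG$ and $s_n$ such that $g_nS(s_n)f_n$ has a nonzero weak limit along a subsequence. By \eqref{sym}, $g_nS(s_n)=S(s_n')g_n'$ for some $s_n'\in\R$ and $g_n'\in\cG$. This is a contradiction.
\end{proof}

We call $f\in\cH$ \emph{centered} if $\sup_s\|S(s)f\|_*>c_0$.

\subsection{Construction of a minimal blow-up solution}
\begin{prop}\label{PS}
Let $f_n$ be centered, with $\limsup M(f_n)\le M_c$, and let $w_n$ be the maximal solution with $w_n(0)=f_n$. Suppose that the $L^3$ norms of $w_n$ on its forward and backward lifespans both tend to infinity (they may be infinite). Then a subsequence of $f_n$ converges in $L^2$.
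\end{prop}

\begin{proof}
We pass to subsequences freely. Since $f_n$ is centered, we can write
\[
f_n=S(\tau_n)(\varphi+r_n),\qquad\varphi\neq0,\qquad r_n\wto0,\qquad\tau_n\to\tau\in[-\infty,\infty].
\]
Suppose first that $r_n\to0$ in $L^2$. If $\tau=\pm\infty$, then $S(t)f_n\to0$ in $L^3(\{\pm t\ge0\})$, and Lemma~\ref{local}~(2) contradicts the hypothesis. So $\tau$ is finite and $f_n$ converges.

It remains to exclude $\liminf\|r_n\|_2>0$. Since $M(f_n)=M(\varphi)+M(r_n)+o(1)$, in this case $M(\varphi)$ and $M(r_n)$ are at most some $m<M_c$. Let $a_n,b_n$ be the solutions with
\[
a_n(\tau_n)=S(\tau_n)\varphi,\qquad b_n(\tau_n)=S(\tau_n)r_n .
\]
They are global and bounded in $X(\R)$. We claim that
\begin{equation}\label{decouple}
\big\||a_n||b_n|\big\|_{L^{3/2}(\R)}\to0 .
\end{equation}
Given this, Lemma~\ref{local}~(3) with $\tilde w=a_n+b_n$ bounds $w_n(\cdot-\tau_n)$ in $L^3(\R)$, a contradiction.

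As $j,n\to\infty$, Duhamel's formula and Lemma~\ref{local}~(2) give
\[
\|a_j(\tau_n)-a_n(\tau_n)\|_2\lec\|a_j\|_{L^3([\tau_j,\tau_n])}^2\lec\|S(t)\varphi\|_{L^3([\tau_j,\tau_n])}^2\to0 .
\]
So $a_n$ converges in $L^3(\R)$ by Lemma~\ref{local}~(3).

Next, $F(b_n)$ is bounded in $L^1_tL^2_x\cap L^\infty_tL^1_x$. By \eqref{smooth}, $P_{>N}b_n$ is $O(N^{-1/2})$ in $L^2$ of any compact subset of $\R^{1+4}$. By Bernstein's inequality and the equation, $P_{\le N}b_n$ is bounded in $C^1(\R^{1+4})$ for each $N$. Hence $b_n$ converges in $L^2_{\rm loc}$ and almost everywhere to some $b\in L^3(\R)$. In particular, $b_n\wto b$ in $L^3$ and $F(b_n)\wto F(b)$ in $L^{3/2}$. Now
\[
b_n(t)=S(t)\Big(r_n-i\int_{\tau_n}^\tau S(-s)F(b_n)\,ds\Big)-i\int_\tau^tS(t-s)F(b_n)\,ds .
\]
The expression in parentheses tends weakly to $0$ in $L^2$, because $\|S(s)f\|_{L^3([\tau_n,\tau])}\to0$ for each $f\in L^2$. Taking weak limits, we get $b=-i\int_\tau^tS(t-s)F(b)\,ds$. Thus $\|b\|_{L^3([\tau,t])}\lec\|b\|_{L^3([\tau,t])}^2$ for all $t$, and $b=0$ by continuity in $t$.

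So $|b_n|^{3/2}$ tends weakly to $0$ in $L^2(\R^{1+4})$, while $|a_n|^{3/2}$ converges strongly. This proves \eqref{decouple}.
\end{proof}

\begin{thm}\label{minimal}
There are a solution $w$ in $\cH$ with $0<M(w)<M_0$, times $t_0<t_1<\cdots$ in its lifespan, and points $\xi_k,x_k\in\R^4$ (all zero in the radial case) with the following properties. Here $J_k:=[t_k,t_{k+1}]$, $N_k:=|J_k|^{-1/2}$, and $Q_k(t,R)$ is the ball of radius $R/N_k$ centered at $x_k+2(t-t_k)\xi_k$.
\begin{enumerate}
\item $\|w\|_{X(J_k)}\lec1$ for all $k$.
\item For each $\eta>0$ there is $R=R(\eta)\ge1$ such that, for all $k$ and $t\in J_k$,
\[
\big\|\big(|w(t)|-RN_k^2\mathbf 1_{Q_k(t,R)}\big)_+\big\|_2\le\eta,\qquad\sup_{N\ge RN_k}\|P^{\xi_k}_{>N}w(t)\|_2\le\eta .
\]
\item $N_{k+1}\sim N_k$ and $|\xi_{k+1}-\xi_k|\lec N_k$ for all $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Take solutions $w_n$ with $M(w_n)\le M_c+1/n$ whose $L^3$ norms tend to infinity. After a time translation, this holds on both sides of $t=0$. By Lemmas~\ref{local}~(2) and \ref{center}, we may apply symmetries so that $w_n(0)$ is centered. By Proposition~\ref{PS}, a subsequence of $w_n(0)$ converges. The maximal solution $w$ issuing from the limit has mass at most $M_c$. By Lemma~\ref{local}~(3), it has infinite $L^3$ norm in both time directions.

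For the same reasons, $w(t)=g(t)\varphi(t)$ with $g(t)\in\cG$ and $\varphi(t)$ centered, and all $\varphi(t)$ lie in a compact set $\cK\subset\cH$. By compactness, after replacing $\cK$ by a dilate and modifying $g(t)$ accordingly, we have $\|S(t)\varphi\|_{L^3([0,1])}\le\e_0$ for all $\varphi\in\cK$. By Lemma~\ref{local}, the solutions with data in $\cK$ are bounded in $X([0,1])$, and their values on $[0,1]$ form a compact set $\cK'\subset\cH$.

Put $t_0=0$. Given $t_k$, let $N_k,\xi_k,x_k$ be the parameters $\lambda,\xi,y$ of $g(t_k)$, and put $t_{k+1}=t_k+N_k^{-2}$. By \eqref{sym}, $w$ on $J_k$ is the image of a solution on $[0,1]$ with datum in $\cK$. This gives (1), and the compactness of $\cK'$ gives (2).

For (3), consider the measure with density $|\hat u(t_{k+1},\xi)|^2+2^4|\hat v(t_{k+1},2\xi)|^2$, whose total mass is $M(w)$. By the compactness of $\cK'$, there is $R$ independent of $k$ such that, for both $j=k$ and $j=k+1$, the ball $\{|\xi-\xi_j|\le RN_j\}$ carries more than half of this mass, while no ball of radius $N_j/R$ does. Hence $R^{-2}\le N_{k+1}/N_k\le R^2$, and the two balls meet.
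\end{proof}

\subsection{Blocks of intervals}
We fix this $w$. From now on, implicit constants may depend on $\kappa$, on $M(w)$, and on the constants and the function $R(\cdot)$ in Theorem~\ref{minimal}, but on nothing else unless indicated.

A \emph{block} is a finite nonempty set $B$ of consecutive indices. Choose $k_B\in B$ at which $N_k$ is smallest, and put
\[
I_B:=\bigcup_{k\in B}J_k,\qquad K_B:=\sum_{k\in B}N_k,\qquad t_B:=t_{k_B},\qquad\zeta_B:=\xi_{k_B} .
\]
For $\Lambda>0$ define
\[
Y_B(\Lambda):=\|P^{\zeta_B}_{>\Lambda K_B}w(t_B)\|_2,\qquad Z_B(\Lambda):=\|P^{\zeta_B}_{>\Lambda K_B}w\|_{X(I_B)}<\infty .
\]
Applying a symmetry \eqref{sym} to $w$, and transforming the parameters accordingly, changes neither these two quantities nor the constants in Theorem~\ref{minimal}.

By Theorem~\ref{minimal}~(3),
\begin{equation}\label{drift}
|\xi_k-\zeta_B|\lec K_B,\qquad k\in B .
\end{equation}
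Together with \eqref{nest} and Theorem~\ref{minimal}~(2), this gives
\begin{equation}\label{tail1}
\lim_{\Lambda\to\infty}\ \sup_B\ \sup_{t\in I_B}\|P^{\zeta_B}_{>\Lambda K_B}w(t)\|_2=0 .
\end{equation}
Finally, $K_B\ge(\#B)N_{k_B}$, so Theorem~\ref{minimal}~(2) also gives
\begin{equation}\label{tail2}
\lim_{\#B\to\infty}Y_B(\Lambda)=0\qquad\text{for every fixed }\Lambda>0 .
\end{equation}

\section{Long-time Strichartz estimate}

\begin{thm}\label{LTS}
For all sufficiently large $\Lambda$, we have $\displaystyle\limsup_{\#B\to\infty}Z_B(\Lambda)\lec\Lambda^{-2}$.
\end{thm}

The proof rests on one recursive inequality.

\begin{lem}\label{rec}
There is a constant $C$ such that, for each $\delta>0$, all sufficiently large $\Lambda$ (depending on $\delta$) and all blocks $B$,
\[
Z_B(\Lambda)\le CY_B(\Lambda)+\delta Z_B(\Lambda/16).
\]
\end{lem}

\begin{proof}
We may assume $\zeta_B=0$. Put $N:=\Lambda K_B$, $z:=P_{>N/4}w$ and $Z:=Z_B(\Lambda/16)$, so that $\|z\|_{X(I_B)}\lec Z$. By \eqref{Str} and \eqref{supp},
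\begin{equation}\label{rec1}
Z_B(\Lambda)\lec Y_B(\Lambda)+\|z\|_{L^\infty_tL^2_x(I_B)}Z+\big\||w||z|\big\|_{L^2_tL^{4/3}_x(I_B)} .
\end{equation}
Let $\eta>0$, $R=R(\eta)$ and $k\in B$. Theorem~\ref{minimal}~(2) and H\"older's inequality give
\[
\big\||w||z|\big\|_{L^2_tL^{4/3}_x(J_k)}\lec\eta\|z\|_{L^2_tL^4_x(J_k)}+R^2N_k\|\mathbf 1_{Q_k(t,R)}z\|_{L^2(J_k)} .
\]
By \eqref{supp} and Theorem~\ref{minimal}~(1),
\[
\|(i\p_t+\cL)z\|_{L^1_tL^2_x(J_k)}\lec\|w\|_{L^2_tL^4_x(J_k)}\|P_{>N/16}w\|_{L^2_tL^4_x(J_k)}\lec Z .
\]
The boost by $-\xi_k$, which is trivial in the radial case, brings the ball $Q_k(t,R)$ to rest. For large $\Lambda$, \eqref{drift} shows that the boosted $z$ has frequencies at least $N/8$. So \eqref{smooth} yields
\[
\|\mathbf 1_{Q_k(t,R)}z\|_{L^2(J_k)}\lec R^{1/2}(N_kN)^{-1/2}Z .
\]
Summing squares over $k\in B$, we bound the last term of \eqref{rec1} by $C(\eta+R^{5/2}\Lambda^{-1/2})Z$. It remains to take $\eta$ small and then $\Lambda$ large, using \eqref{tail1} for the middle term.
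\end{proof}

\begin{proof}[Proof of Theorem~\ref{LTS}]
Let $B$ be a block. For $j=1,\dots,64$, mark the first index at which the partial sums of $(N_k)_{k\in B}$ reach $jK_B/64$. This divides $B$ into at most $64$ marked singletons and at most $64$ unmarked blocks $B'$, each with $K_{B'}<K_B/64$.

Let $\delta>0$ and let $\Lambda_0$ be large depending on $\delta$. On a singleton we use Theorem~\ref{minimal}~(1). On each $B'$, \eqref{nest} and \eqref{drift} give
\[
\|P^{\zeta_B}_{>\Lambda_0K_B/16}w\|_{X(I_{B'})}\lec Z_{B'}(\Lambda_0).
\]
Hence Lemma~\ref{rec} implies
\[
Z_B(\Lambda_0)\le C_1+C_1\delta\Big(1+\max_{B'}Z_{B'}(\Lambda_0)\Big),
\]
where $C_1$ is independent of $\delta,\Lambda_0,B$, and an empty maximum is $0$. Fix $\delta\le16^{-2}$ with $C_1\delta\le1/2$, and then fix $\Lambda_0$. Induction on $\#B$ gives $Z_B(\Lambda_0)\le2C_1+1$ for every block.

Applying Lemma~\ref{rec} $j$ times and using \eqref{tail2}, we now obtain
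\[
\limsup_{\#B\to\infty}Z_B(16^j\Lambda_0)\le16^{-2j}(2C_1+1).
\]
Other values of $\Lambda\ge4\Lambda_0$ are covered by \eqref{nest}.
\end{proof}

\section{Almost conservation of energy}

In this section and the next, we take a block $B$ and a number $\Lambda\ge1$, and apply a symmetry so that
\begin{equation}\label{normal}
\zeta_B=0,\qquad K_B=\Lambda^{-1}.
\end{equation}
On $I_B$ we put
\[
W=(U,V):=P_{\le1}w,\qquad e=(e_1,e_2):=P_{\le1}F(w)-F(W),\qquad h(t):=\|P_{>1/32}w(t)\|_4 .
\]
Then
\begin{equation}\label{Weq}
(i\p_t+\cL)W=F(W)+e,\qquad\int_{I_B}h^2\,dt\le Z_B(\Lambda/32)^2 .
\end{equation}
Since $F(w)\in C_tL^1_x$, we have $W\in C^1_tH^s_x$ for all $s$, which justifies the computations below. By Bernstein's inequality, each spatial derivative of $W$ is $O(1)$ in $L^2\cap L^\infty$.

\begin{lem}\label{error}
For $\Phi\in L^2\cap L^4$, we have $|\LR{e,\Phi}|\lec h\|P_{>1/8}\Phi\|_4+h^2\|\Phi\|_2$.
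\end{lem}

\begin{proof}
It suffices to show that $\|e\|_{4/3}\lec h$ and $\|P_{\le1/8}e\|_2\lec h^2$. With $w_0:=P_{\le1/4}w$, we have
\[
e=P_{\le1}[F(w)-F(w_0)]-[F(W)-F(w_0)],\qquad W-w_0=P_{\le1}(w-w_0).
\]
Since $\|w-w_0\|_4\lec h$, the first bound follows from H\"older's inequality.

Next, $P_{\le1/8}e=P_{\le1/8}[F(w)-F(W)]$. Each product in $F(w)-F(W)$ has one factor from $P_{>1}w$. As the output frequency is at most $1/4$, we may apply $P_{>1/4}$ to the other factor without changing the result. Both factors are then $O(h)$ in $L^4$.
\end{proof}

\begin{prop}\label{energy}
Under \eqref{normal}, we have
\[
\sup_{t\in I_B}\|\nabla W(t)\|_2\lec\Lambda^{-2}+Y_B(\Lambda^{-1})+Z_B(\Lambda/32).
\]
\end{prop}

\begin{proof}
Let $\Phi=(\Phi_1,\Phi_2):=-\cL W+F(W)$. Then $i\p_tW=\Phi+e$, and so
\[
\frac d{dt}E(W)=\Re\big(2\LR{\p_tU,\Phi_1}+\LR{\p_tV,\Phi_2}\big)=\Im\big(2\LR{e_1,\Phi_1}+\LR{e_2,\Phi_2}\big).
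\]
We have $\|\Phi\|_2\lec1$, and \eqref{supp} gives $\|P_{>1/8}\Phi\|_4\lec(1+\|W\|_\infty)h\lec h$. Hence $|\frac d{dt}E(W)|\lec h^2$ by Lemma~\ref{error}. Since $M(W)\le M(w)<M_0$, \eqref{GN} gives $E(W)\sim\|\nabla W\|_2^2$. Therefore
\[
\sup_{t\in I_B}\|\nabla W(t)\|_2\lec\|\nabla W(t_B)\|_2+Z_B(\Lambda/32).
\]
Splitting $w(t_B)$ at frequency $\Lambda^{-2}=\Lambda^{-1}K_B$, we get $\|\nabla W(t_B)\|_2\lec\Lambda^{-2}+Y_B(\Lambda^{-1})$.
\end{proof}

\section{Virial argument}

\begin{thm}\label{virial}
There is an integer $\ell\ge1$ such that, under \eqref{normal},
\[
K_B\lec\sup_{t\in I_B}\|\nabla W(t)\|_2+Z_B(\Lambda/32)^2
\]
whenever $\ell$ divides $\#B$ and $\Lambda$ is sufficiently large, independently of $B$.
\end{thm}

\subsection{The scale function}
Let $\ell$ divide $\#B$. Cut $I_B$ into intervals $I^j$, each the union of $\ell$ consecutive $J_k$, and define
\begin{equation}\label{scale}
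n(t):=\max_j\big(|I^j|+\dist(t,I^j)\big)^{-1/2},\qquad\Sigma:=\sum_j|I^j|^{-1/2}.
\end{equation}

\begin{lem}\label{env}
With constants independent of $\ell$, the following hold.
\begin{enumerate}
\item $n$ is Lipschitz, and $|n'|\le n^3$ almost everywhere.
\item $n(t)\sim n(t_k)\lec N_k\le1$ for $t\in J_k$ and $k\in B$.
\item $\sum_{k\in B}n(t_k)\ge\ell\,\Sigma$ and $\int_\R n^3\,dt\le5\Sigma$.
\end{enumerate}
In addition, $\Sigma\ge c(\ell)K_B$ for some $c(\ell)>0$.
\end{lem}

\begin{proof}
The function $n^{-2}$ is positive and $1$-Lipschitz, which gives (1).

For $t\in J_k$, the number $|I^j|+\dist(t,I^j)$ is the length of the convex hull of $I^j\cup\{t\}$. This hull contains one of $J_{k-1},J_k,J_{k+1}$. So $n^{-2}\gec|J_k|$ on $J_k$ by Theorem~\ref{minimal}~(3). Since $n^{-2}$ varies by at most $|J_k|$ on $J_k$, (2) follows.

For (3), note that $n\ge|I^j|^{-1/2}$ on $I^j$. Also, $n^3$ is at most the sum of the functions $(|I^j|+\dist(t,I^j))^{-3/2}$, whose integrals are $5|I^j|^{-1/2}$.

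The last claim holds because the $N_k$ within one $I^j$ are comparable, with constants depending on $\ell$.
\end{proof}

\subsection{The virial estimate}
Introduce the densities
\[
\rho:=|U|^2+\tfrac1{2\kappa}|V|^2,\quad p:=\Im\big(\bar U\nabla U+\tfrac12\bar V\nabla V\big),\quad T_{jk}:=\Re\big(\p_jU\overline{\p_kU}+\tfrac\kappa2\p_jV\overline{\p_kV}\big).
\]
A direct computation from \eqref{Weq} gives
\begin{equation}\label{mom}
\begin{split}
\p_tp_j={}&-2\sum_k\p_kT_{jk}-\tfrac12\p_j\Re(U^2\bar V)+\tfrac12\p_j\Delta\big(|U|^2+\tfrac\kappa2|V|^2\big)\\
&+\Re(2\bar e_1\p_jU+\bar e_2\p_jV)-\p_j\Re\big(\bar e_1U+\tfrac12\bar e_2V\big),
\end{split}
\end{equation}
and, in the resonant case,
\begin{equation}\label{mass}
\p_t\rho=-2\nabla\cdot p+2\Im(\bar Ue_1+\bar Ve_2).
\end{equation}

Let $a(z):=\LR z=(1+|z|^2)^{1/2}$ on $\R^4$. All derivatives of $a$ of positive order are bounded. Its Hessian $H=\LR z^{-1}\mathrm{Id}-\LR z^{-3}z\otimes z$, viewed as a bilinear form, satisfies
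\begin{equation}\label{hess}
H\ge\LR z^{-3}\mathrm{Id},\qquad0<\tr H\le4,\qquad H[z,z]\le1 .
\end{equation}
Let $d\mu_t(y):=\rho(t,y)\,dy$ in the resonant case, and let $\mu_t$ be the unit point mass at $y=0$ in the radial case. Define
\[
\cM(t):=\iint(\nabla a)(z)\cdot p(t,x)\,dx\,d\mu_t(y),\qquad z:=n(t)(x-y).
\]
This is a Lipschitz function on $I_B$, and
\begin{equation}\label{bdry}
|\cM(t)|\lec\|\nabla W(t)\|_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{virial}]
Until the last step, all constants are independent of $\ell$. Write $H:T=\sum_{j,k}H_{jk}T_{jk}$. By \eqref{mom}, \eqref{mass} and integration by parts,
\begin{equation}\label{ident}
\begin{split}
\cM'={}&\iint\Big\{2nH:T+\frac{n'}nH[z,p]+\frac n2\tr H\,\Re(U^2\bar V)\Big\}\,dx\,d\mu_t(y)\\
&-2n\iint H[p(x),p(y)]\,dx\,dy+O(n^3)+\mathcal E .
\end{split}
\end{equation}
Here $H=H(z)$, the densities in the first line are evaluated at $x$, and the integral in the second line occurs only in the resonant case. The term $O(n^3)$ comes from the third derivatives in \eqref{mom}, and $\mathcal E$ collects the terms containing $e$.

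\smallskip
\emph{Step 1: the truncation error.}
The term $\mathcal E$ is a finite linear combination of real and imaginary parts of pairings of a component of $e$ with a component of $\Phi=g\,\p^\alpha W$, where $|\alpha|\le1$. The function $g$ is a component or the divergence of $\int(\nabla a)(n(\cdot-y))\,d\mu_t(y)$, or it is $\int(\nabla a)(n(x-\cdot))\cdot p(x)\,dx$. Since $n\lec1$ and $\|p\|_1\lec1$, in each case
\[
\|g\|_\infty\lec1,\qquad\|P_{>1/32}g\|_\infty\lec\|\nabla^2g\|_\infty\lec n^2 .
\]
The operator $P_{>1/8}$ annihilates the product of $P_{\le1/32}g$ and $\p^\alpha P_{\le1/32}W$. Hence $\|P_{>1/8}\Phi\|_4\lec h+n^2$, while $\|\Phi\|_2\lec1$. Lemma~\ref{error} gives
\begin{equation}\label{err}
|\mathcal E|\lec h^2+hn^2\lec h^2+n^3 .
\end{equation}

\smallskip
\emph{Step 2: the phases.}
Put $\omega:=p/\rho$, with $\omega=0$ where $\rho=0$, and
\[
T^0:=\nabla|U|\otimes\nabla|U|+\tfrac\kappa2\nabla|V|\otimes\nabla|V| .
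\]
For a directional derivative $\p$, we have $|\p U|^2=(\p|U|)^2+(\Im\bar U\p U)^2/|U|^2$ where $U\ne0$, and $\p U=\p|U|=0$ almost everywhere on $\{U=0\}$. The same holds for $V$. By the Cauchy--Schwarz inequality,
\[
T\ge T^0+\rho\,\omega\otimes\omega\qquad\text{almost everywhere, as quadratic forms.}
\]
Insert this into \eqref{ident}, and collect the terms containing $\omega$ or $p=\rho\omega$. With
\[
q(\Omega):=2nH[\Omega,\Omega]+\frac{n'}nH[z,\Omega],
\]
their sum is $\int\rho\,q(\omega)\,dx$ in the radial case. In the resonant case, exchanging $x$ and $y$ shows that it is
\[
\frac12\iint\rho(x)\rho(y)\,q\big(\omega(x)-\omega(y)\big)\,dx\,dy,
\]
because $H$ is even and $z$ changes sign. Completing the square, we have
\[
q(\Omega)\ge-\frac{(n')^2}{8n^3}H[z,z]\ge-n^3 .
\]
Together with \eqref{hess} and \eqref{err}, this gives
\begin{equation}\label{reduce}
\cM'\ge2n\int\cA\,d\mu_t(y)-C(n^3+h^2),\qquad\cA(t,y):=\int\big(H:T^0-|U|^2|V|\big)\,dx .
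\end{equation}

\smallskip
\emph{Step 3: the moduli.}
Fix $t\in J_k$ and $y$, and put
\[
\chi(x):=\LR{n(x-y)}^{-3/2},\qquad\sigma(t,y):=\|(1-\chi)W\|_2\lec1,\qquad D_\chi:=D(\chi|U|,\chi|V|).
\]
For real $f\in H^1$ we have $\int\chi^2|\nabla f|^2=\int|\nabla(\chi f)|^2+\int\chi\Delta\chi\,f^2$. So \eqref{hess} yields
\[
\int H:T^0\,dx\ge D_\chi-Cn^2 .
\]
Let $\gamma:=(M(w)/M_0)^{1/2}<1$. Applying \eqref{GN} to $(\chi|U|,\chi|V|)$ and using $1-\chi^3\le3(1-\chi)$, we get
\[
\int|U|^2|V|\,dx\le\gamma D_\chi+3\sigma\|W\|_4^2 .
\]
By Sobolev's inequality, it follows that
\begin{equation}\label{coer}
\cA\ge c\|\chi W\|_4^2-3\sigma\|W\|_4^2-Cn^2 .
\end{equation}

Let $\eta_0:=\|w\|_2/4$ and $0<\eta\le\eta_0$. By \eqref{tail1}, we may take $\Lambda$ so large that $\|w-W\|_2\le\eta$ on $I_B$. Then $\mu_t(\R^4)\sim1$. Moreover, the $L^2$ norm of $W$ on $Q_k(t,R(\eta_0))$ is at least $2\eta_0$, by Theorem~\ref{minimal}~(2). H\"older's inequality on this ball gives $2\eta_0\le CN_k^{-1}\|\chi W\|_4+\sigma$, and therefore
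\begin{equation}\label{lower}
N_k^2\lec\|\chi W\|_4^2+\sigma N_k^2 .
\end{equation}

Now let $R=R(\eta)$ and $Q=Q_k(t,R)$. Then $\|W\|_{L^2(Q^c)}\le2\eta$ and $\mu_t(Q^c)\le4\eta^2$; in the radial case $\mu_t(Q^c)=0$, since $0\in Q$. For $x,y\in Q$ we have $1-\chi\lec(Rn/N_k)^2$. Hence
\[
\int\sigma\,d\mu_t\lec\eta+R^2n^2|J_k| .
\]
Combining this with \eqref{coer} and \eqref{lower}, we obtain
\[
\int\cA\,d\mu_t\ge cN_k^2-C\big(\eta+R^2n^2|J_k|\big)\big(N_k^2+\|W\|_4^2\big)-Cn^2,
\]
with $c,C$ independent of $\eta$. Multiply by $2n$ and integrate over $J_k$. Recall that $n\sim n(t_k)$ there, that $N_k^2|J_k|=1$, and that $\int_{J_k}\|W\|_4^2\,dt\lec1$. If $\eta$ is fixed small enough, then \eqref{reduce} becomes
\begin{equation}\label{onestep}
\cM(t_{k+1})-\cM(t_k)\ge c_2\,n(t_k)-C_2\int_{J_k}(n^3+h^2)\,dt,
\end{equation}
where $c_2,C_2>0$ do not depend on $\ell$, $\Lambda$, $B$ or $k$.

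\smallskip
\emph{Step 4: summation.}
Sum \eqref{onestep} over $k\in B$. By Lemma~\ref{env}~(3), \eqref{bdry} and \eqref{Weq},
\[
(c_2\ell-5C_2)\Sigma\le C\sup_{t\in I_B}\|\nabla W(t)\|_2+C_2Z_B(\Lambda/32)^2 .
\]
Fix $\ell$ with $c_2\ell-5C_2\ge1$. Since $\Sigma\ge c(\ell)K_B$, the theorem follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
For all large $\Lambda$ and all blocks $B$ with $\#B$ divisible by $\ell$, Theorem~\ref{virial} and Proposition~\ref{energy} give
\[
\Lambda^{-1}\lec\Lambda^{-2}+Y_B(\Lambda^{-1})+Z_B(\Lambda/32)+Z_B(\Lambda/32)^2 .
\]
Let $\#B\to\infty$ with $\Lambda$ fixed. By \eqref{tail2} and Theorem~\ref{LTS}, we obtain $\Lambda^{-1}\lec\Lambda^{-2}$, with a constant independent of $\Lambda$. This is false for large $\Lambda$. Hence $M_c\ge M_0$ in both the resonant and the radial case, and the theorems follow from Lemma~\ref{local}. \qed

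\end{document}
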